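\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bq}{\mathbf q}

\title{Equivalence to all orders of two formulations of cosmological perturbations in a magnetic FLRW cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnetic variables of the \textit{1+3 covariant} formalism have been expressed through those of the metric based \textit{gauge invariant} formalism up to second order, for irrotational flow. We prove an equivalence of the two formalisms at every order and in both directions, with vorticity, electric fields and homogeneous modes included. The spatial gauge is fixed by the first order perturbation itself, under a rank condition that generic solutions satisfy throughout any given compact region. The resulting invariants contain no inverse Laplacian and no time integral. A finite list of covariant variables determines the invariant metric explicitly, and it decides gauge equivalence order by order. We also find the limits of any local construction. Up to fourth order, every local polynomial gauge invariant is a polynomial in first order covariant variables. At fifth order this fails, as we show with an invariant built from the magnetic energy density.
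\end{abstract}

\section{Introduction}
Perturbations of a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe are usually described in one of two languages. The \textit{gauge invariant} approach of Bardeen \cite{bardeen}, carried to higher orders in \cite{bmms,mw}, expands the metric and the matter fields and looks for combinations that do not depend on how the physical space-time is identified with the background. The \textit{1+3 covariant} approach of Ellis \& Bruni \cite{eb}, extended to magnetic fields by Tsagas \& Barrow \cite{tb}, uses exact tensors that vanish in the background. By the Stewart-Walker lemma \cite{sw} these are gauge invariant at first order. At second order they are not, unless their first order part is switched off, as in the work of Clarkson \cite{clarkson}.

The two languages were shown to be equivalent at first order by Bruni, Dunsby \& Ellis \cite{bde}. Particular variables were later matched at second order \cite{lv,mm}, and at third order on large scales \cite{ehnv}. For a magnetized universe, Hort\'ua \& Casta\~neda \cite{hc} obtained
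\begin{equation}\label{hc}
D_iB^2=\partial_i\Delta_{mag}
\end{equation}
up to second order, where $\Delta_{mag}$ is the perturbation of $B^2$ in the comoving gauge. They found a similar relation for the curl of the field when the electric field and the vorticity are neglected. Such relations compute a covariant variable from the metric perturbations. An equivalence also requires the converse, and it requires variables with no gauge freedom left.

Invariants of arbitrary order have been constructed by Nakamura \cite{nak1}, Hwang \& Noh \cite{hn}, Brunetti et al.\ \cite{bfhpr} and Fr\"ob \& Lima \cite{fl}; see \cite{ghp,cheung} for recent work. These constructions use Green functions or integrals along curves, so they depend on boundary conditions. The modes annihilated by the inverted operators need separate treatment, which Nakamura calls the zero-mode problem \cite{nak2}. Complete sets of \emph{local} invariants are known at first order \cite{fhh,cdk,fhk}. Fr\"ob, Hack \& Khavkine \cite[section 1.1]{fhk} point out that these do not extend directly to higher orders, and that a completeness proof was lacking for the nonlocal invariants used there.

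The purpose of this paper is to prove two results which, to our knowledge, are new beyond first order.
\begin{itemize}
\item For generic perturbations, each covariant variable has a local gauge invariant version at every order. Those of a finite list of variables determine all the invariants of the metric approach, and they classify perturbations up to gauge (Theorem \ref{thm1}). Vorticity, electric fields and zero modes are unrestricted.
\item Up to fourth order, the only local polynomial invariants are polynomials in the first order covariant variables. New ones appear at fifth order. Moreover, some genericity assumption is unavoidable in the first result (Theorem \ref{thm2}).
\end{itemize}
We build on several known ideas. Scalars were used as coordinates by Komar \cite{komar}, and Khavkine \cite{khavkine} obtained observables for generic space-times in this way. Producing invariants by a complete gauge fixing is the method of moving frames \cite{fo}. That background translations obstruct local invariants underlies the dressing theorem of Donnelly \& Giddings \cite{dg}. Komar's method is usually set aside for FLRW, where all scalars are spatially constant \cite{bfhpr,fl}. Our observation is that it works order by order once the scalars are divided by the expansion parameter.

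Sections \ref{s2} and \ref{s3} define the variables of the two approaches and construct the invariants. Section \ref{s4} treats the electromagnetic potential. The two theorems are derived in section \ref{s5} and discussed in section \ref{s6}. Greek indices refer to space-time and $i,j,\dots$ to space. The signature is $(-,+,+,+)$, $c=1$, and all fields are smooth.

\section{The 1+3 covariant approach: basic variables}\label{s2}
We consider the fields $\F=(g_{\alpha\beta},u^\alpha,\mu,P,b,F_{\alpha\beta})$. Here $u^\alpha$ is the unit four-velocity of a fluid of density $\mu$ and pressure $P$, and $F$ is the electromagnetic two-form, with $\dd F=0$. As in \cite{hc}, the mean square of a tangled magnetic field is carried as a separate scalar. It is called $B^2$ there and $b$ here.

Let $h_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta$, and let $\epsilon_{\alpha\beta\gamma}$ be the volume form of the rest space. A dot denotes $u^\alpha\nabla_\alpha$, and $D_\alpha$ is the fully projected derivative. The shear, vorticity, expansion, and electric and magnetic fields are defined by
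\begin{equation}\label{split}
\nabla_\alpha u_\beta=\sigma_{\beta\alpha}+\omega_{\beta\alpha}+\tfrac13\Theta h_{\alpha\beta}-u_\alpha\dot u_\beta,\qquad
F_{\alpha\beta}=2u_{[\alpha}E_{\beta]}+\epsilon_{\alpha\beta\gamma}B^\gamma .
\end{equation}
The background, marked by a bar, is
\begin{equation}
\bar g=a^2(\tau)(-\dd\tau^2+\dd\bx^2),\qquad \bar u=a^{-1}\partial_\tau,\qquad \bar F=0,
\end{equation}
with $\bar\mu,\bar P,\bar b$ functions of $\tau$. Space is $\mathbb R^3$ or a flat torus. A prime denotes $\partial_\tau$, and we assume $\bar\mu'\neq0$. The density then defines a scalar clock $T$ through $\mu=\bar\mu(T)$.

A \emph{covariant tensor} is a tensor built from $\F$, the inverse metric, the volume form and the Riemann tensor by covariant derivatives, products, contractions and sums with coefficients depending on $T$. It is a \emph{covariant variable} if it vanishes in the background.

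Each covariant tensor $Q$ gives a covariant variable as follows. By homogeneity and isotropy, $\bar Q$ has the same components in all oriented orthonormal frames with time leg $\bar u$, and they depend only on $\tau$. Let $Q^{\rm iso}$ have these components, evaluated at $T$, in every oriented orthonormal frame with time leg $u$. It is a combination of products of $u$, $h$ and $\epsilon$ with coefficients depending on $T$. We put
\begin{equation}
[Q]=Q-Q^{\rm iso}.
\end{equation}
For example, $[b]=b-\bar b(T)$ and $[\dot T]=\dot T-1/a(T)$. Scalars of this kind occur in \cite{cdk}. Unlike spatial gradients, they detect homogeneous perturbations. Our basic list is
\begin{equation}\label{list}
\C=\big\{[\dot T],\ D^\alpha T,\ [\Theta],\ \sigma_{\alpha\beta},\ \omega_{\alpha\beta},\ \dot u_\alpha,\ [R_{\alpha\beta\gamma\delta}],\ [P],\ [b],\ E_\alpha,\ B_\alpha\big\}.
\end{equation}
Here $D^\alpha T=D^\alpha\mu/\bar\mu'(T)$ is the Ellis-Bruni density gradient up to a factor, and $[R_{\alpha\beta\gamma\delta}]$ contains the Weyl tensor.

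\section{The gauge invariant approach}\label{s3}
A perturbation is a formal series $\F=\bar\F+\sum_{k\ge1}\lambda^k\F^{(k)}$. The label $(k)$, written up or down, always denotes the coefficient of $\lambda^k$, with no factorial. A gauge transformation is a formal map
\begin{equation}\label{gauge}
\Phi^\alpha(x)=x^\alpha+\sum_{k\ge1}\lambda^k\zeta^\alpha_{(k)}(x),
\end{equation}
which acts by pull-back and Taylor expansion. These maps form a group, the one parametrized by Lie derivatives in \cite{bmms}. Two perturbations are \emph{equivalent through order $n$} if $\tilde\F=\Phi^*\F+O(\lambda^{n+1})$ for some $\Phi$. Covariant tensors transform as $Q\to\Phi^*Q$. For a covariant variable this gives
\begin{equation}\label{gt}
Q^{(1)}\to Q^{(1)},\qquad Q^{(2)}\to Q^{(2)}+\Lie_{\zeta_{(1)}}Q^{(1)} .
\end{equation}

A \emph{local quantity of order $n$} is a polynomial in the components of the $\F^{(k)}$ and their derivatives at one point, such that the orders $k$ add up to $n$ in each monomial. Its coefficients may depend on the point, and no tensorial form is assumed. It is a \emph{local invariant} if no gauge transformation changes it.

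We assume no field equations unless we say so. The results up to and including Theorem \ref{thm1} therefore hold for any generally covariant dynamics.

\subsection{First order perturbations}
We need two facts about first order. They are the analogues for our fields of results in \cite{fhh,fhk}, and we derive them directly.

Fix a point $p$. The shift $\zeta^0_{(1)}=-\mu^{(1)}/\bar\mu'$ sets $\mu^{(1)}=0$. Near $p$, take a smooth family $\F_\lambda$ with the resulting first order term and with $\mu=\bar\mu$, so that $T=\tau$. Choose an oriented orthonormal frame at $p$ with time leg $u$, smoothly in $\lambda$, and let $y_\lambda$ be its Riemann normal coordinates. The map $y_\lambda^{-1}\circ y_0$, cut off away from $p$, is a gauge transformation. After it, the components of the fields in the fixed chart $y_0$ are those of $\F_\lambda$ in the chart $y_\lambda$.

Taylor coefficients in normal coordinates are universal polynomials in the frame components at $p$ of $\nabla^mQ$, where $Q$ runs over the Riemann tensor and $u,\mu,P,b,F$ \cite{thomas}. The frame components of $(\nabla^mQ)^{\rm iso}$ at $p$ do not depend on $\lambda$. Hence the first order part of each Taylor coefficient is a linear combination of the $[\nabla^mQ]^{(1)}$. For any covariant tensor,
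\[
[\nabla Q]=\nabla[Q]+[\nabla(Q^{\rm iso})].
\]
The last term is linear in $[\nabla u]$ and $[\nabla T]$, which are combinations of the first six members of $\C$. By induction on $m$, each $[\nabla^mQ]^{(1)}$ is a linear differential expression in the first order parts of $\C$.

Next suppose that all members of $\C$ vanish at first order on a \emph{convex region}, by which we mean a time interval times a convex open subset of $\mathbb R^3$. Set $\mu^{(1)}=0$ as before. Then $P^{(1)}$, $b^{(1)}$ and $F^{(1)}$ vanish. A spatial transformation with $\partial_\tau\zeta^i_{(1)}=a\,u^i_{(1)}$ sets $u^i_{(1)}=0$. Now $[\dot T]=u^0-a^{-1}$ and $D_iT=u_iu^0$, so $g^{(1)}_{00}=g^{(1)}_{0i}=0$. Write $g^{(1)}_{ij}=a^2\chi_{ij}$. The vanishing of $[\Theta]$ and $\sigma_{ij}$ gives $\chi'_{ij}=0$. By the Gauss equation, $[R_{ijkl}]^{(1)}$ is then the linearized curvature of the slices, which therefore vanishes. Saint-Venant's theorem gives $\chi_{ij}=2\partial_{(i}\eta_{j)}$ with $\eta$ independent of time, and this is pure gauge. We have shown the following.

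\begin{lemma}\label{lem1}
(a) Given a point $p$, there is a gauge in which all derivatives of $\F^{(1)}$ at $p$ are fixed linear combinations of the $Q^{(1)}$, $Q\in\C$, and their derivatives at $p$.

(b) If $Q^{(1)}=0$ for all $Q\in\C$ on a convex region, then $\F^{(1)}=\Lie_\xi\bar\F$ there, for some vector field $\xi$.
\end{lemma}

\subsection{Higher order perturbations on a magnetized FLRW background}
Choose $N\ge3$ scalar covariant variables $S^I$. Our standard choice is
\begin{equation}\label{rods}
S^I=(\ell^2D^\alpha D_\alpha)^I\mu,\qquad I=1,\dots,N,
\end{equation}
with $\ell$ a fixed length. Magnetic scalars such as $D^\alpha D_\alpha b$ may also be used. The first order parts $s^I=S^I_{(1)}$ are gauge invariant. Summing over repeated $I$, we put
\begin{equation}
\G_{ij}=\partial_is^I\partial_js^I,\qquad \G=\det\G_{ij},\qquad M^i_I=(\G^{-1})^{ij}\partial_js^I ,
\end{equation}
where $(\G^{-1})^{ij}$ is the inverse matrix. We call a perturbation \emph{regular} on an open set $\Omega$ if $\G\neq0$ there. In that case $M^i_I\partial_js^I=\delta^i_j$. Regularity concerns only the first order. Appendix \ref{appB} shows that for the choice (\ref{rods}) with $N=7$, generic solutions of the field equations are regular throughout any given compact set.

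We look for a gauge transformation $\Psi$ such that $\hat\F=\Psi^*\F$ satisfies
\begin{equation}\label{cond}
\hat\mu=\bar\mu,\qquad \partial_is^I\,\hat S^I_{(k)}=0\quad\text{for all }k\ge2 .
\end{equation}
From now on a hat denotes pull-back by $\Psi$. For $N=3$ the second condition says that the three scalars receive no correction beyond first order.

Write $\Psi$ as in (\ref{gauge}), and let $\Psi_{<k}$ be its truncation before the term $\lambda^k$. Since $\bar S^I=0$,
\[
\hat\mu_{(k)}=(\mu\circ\Psi_{<k})_{(k)}+\bar\mu'\zeta^0_{(k)},\qquad
\hat S^I_{(k+1)}=(S^I\circ\Psi_{<k})_{(k+1)}+\zeta^\alpha_{(k)}\partial_\alpha s^I .
\]
Thus (\ref{cond}) has exactly one solution, given by the recursion
\begin{equation}\label{rec}
\zeta^0_{(k)}=-\frac{(\mu\circ\Psi_{<k})_{(k)}}{\bar\mu'},\qquad
\zeta^i_{(k)}=-M^i_I\Big\{(S^I\circ\Psi_{<k})_{(k+1)}+\zeta^0_{(k)}\partial_\tau s^I\Big\}.
\end{equation}

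Suppose $\tilde\F=\Phi^*\F$, and let $\tilde\Psi$ be the solution for $\tilde\F$. Both perturbations have the same $s^I$, so $\Phi\circ\tilde\Psi$ solves (\ref{cond}) for $\F$. Uniqueness gives $\Phi\circ\tilde\Psi=\Psi$, that is, $\tilde\Psi^*\tilde\F=\Psi^*\F$. Hence $\hat\F$ is gauge invariant.

The recursion uses only differentiation, sums and products, and division by $\bar\mu'$ and $\G$. It respects the rescaling of $\lambda$, under which $\G$ has order six. By induction, $\zeta_{(k)}$ involves perturbations up to order $k+1$. If $\bar Q=0$, only $\zeta_{(1)},\dots,\zeta_{(k-1)}$ enter $\hat Q^{(k)}$. This proves the following.

\begin{proposition}\label{prop1}
For regular perturbations, every coefficient $\hat Q^{(k)}$ of every covariant tensor, including the metric, is gauge invariant. For large enough $m$, $\G^m\hat Q^{(k)}$ is a local invariant of order $k+6m$. It involves $\F^{(1)},\dots,\F^{(k+1)}$, and only $\F^{(1)},\dots,\F^{(k)}$ if $Q$ is a covariant variable.
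\end{proposition}

As an example, take the magnetic energy density. Let $\Delta=[b]$, and for any scalar covariant variable $S$ put
\begin{equation}
\check S=S^{(2)}-\frac{\mu^{(1)}}{\bar\mu'}\,\partial_\tau S^{(1)} .
\end{equation}
Since $\hat b=\bar b+\hat\Delta$, equations (\ref{gt}) and (\ref{rec}) give
\begin{equation}\label{b2}
\hat b^{(1)}=\Delta^{(1)}=b^{(1)}-\frac{\bar b'}{\bar\mu'}\mu^{(1)},\qquad
\hat b^{(2)}=\check\Delta-M^i_I\,\check S^I\,\partial_i\Delta^{(1)} .
\end{equation}

\section{Electromagnetic potentials at any order}\label{s4}
Locally $F=\dd A$ with $\bar A=0$. The potential $\hat A=\Psi^*A$ is invariant under (\ref{gauge}) by the argument above, and $\hat F=\dd\hat A$. Its first terms are
\begin{equation}
\hat A^{(1)}=A^{(1)},\qquad \hat A^{(2)}=A^{(2)}+\Lie_{\zeta_{(1)}}A^{(1)},
\end{equation}
with $\zeta_{(1)}$ from (\ref{rec}). The change $A\to A+\dd\Lambda$ leaves $\Psi$ unaltered and adds $\dd(\Lambda\circ\Psi)$ to $\hat A$.

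Let $Z^{\alpha\beta\gamma\delta}=\sqrt{-\hat g}\,\hat g^{\alpha\gamma}\hat g^{\beta\delta}$. Its background value is that of Minkowski space. The coefficient of $\lambda^n$ in Maxwell's equation $\partial_\beta(Z^{\alpha\beta\gamma\delta}\hat F_{\gamma\delta})=\sqrt{-\hat g}\,\hat\jmath^{\,\alpha}$ is therefore
\begin{equation}
\Box\hat A^\alpha_{(n)}-\partial^\alpha\partial_\beta\hat A^\beta_{(n)}
=-\big(\sqrt{-\hat g}\,\hat\jmath^{\,\alpha}\big)_{(n)}
+\sum_{k=1}^{n-1}\partial_\beta\Big(Z^{\alpha\beta\gamma\delta}_{(k)}\hat F^{(n-k)}_{\gamma\delta}\Big).
\end{equation}
On the left, $\Box$ and the raised indices refer to the Minkowski metric. This is the counterpart, at any order, of the first and second order potential equations of \cite{hc}. Each term is separately invariant under (\ref{gauge}).

Admitting $A$ in local quantities gives no further invariants, provided we require invariance under $\Lambda$. Indeed, in the radial gauge about a point, $A_\alpha(x)=\int_0^1t\,x^\beta F_{\beta\alpha}(tx)\,\dd t$, so all derivatives of $A$ at that point are combinations of those of $F$.

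\section{Equivalence between the two approaches}\label{s5}
\subsection{From the metric variables to the covariant ones}
Let $\mathcal B_\alpha=D_\alpha b$. Expanding the projectors gives $D_\alpha f=\partial_\alpha f+u_\alpha\dot f$ for any scalar $f$. It also gives $D_{[\alpha}B_{\beta]}=\partial_{[\alpha}B_{\beta]}+u_{[\alpha}(\Lie_uB)_{\beta]}$, because $u^\gamma(\dd B)_{\gamma\beta}=(\Lie_uB)_\beta$ when $u^\gamma B_\gamma=0$. Pulling back by $\Psi$ and using $\partial_i\hat\mu=0$, we obtain
\begin{equation}\label{dict}
\hat{\mathcal B}_i=\partial_i\hat b+\hat u_i\,\hat{\dot b},\qquad
\widehat{D_{[i}B_{j]}}=\partial_{[i}\hat B_{j]}+\hat u_{[i}(\Lie_{\hat u}\hat B)_{j]},\qquad
\hat u_i=\widehat{D_i\mu}\big/\hat{\dot\mu}.
\end{equation}
These relations hold at all orders, with arbitrary vorticity and electric field. The identities behind them are familiar \cite{ebh,lv}. Proposition \ref{prop1} adds that every coefficient on both sides is gauge invariant. Any other covariant variable follows in the same way, since $\hat Q$ is $Q$ evaluated on $\hat\F$.

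At first order, (\ref{dict}) reads $\mathcal B^{(1)}_i=\partial_ib^{(1)}+\bar b'u_i^{(1)}/a$. This is (\ref{hc}) when $u^{(1)}_i$ is a gradient. The form (\ref{hc}) cannot survive in the presence of vorticity. For $\bar b'\neq0$, the equality $\mathcal B_i=\partial_ib$ through order $n$ forces $u_i=O(\lambda^{n+1})$, and hence $u\wedge\dd u=O(\lambda^{n+1})$. Note also that the comoving gauge still allows $x^i\to x^i+\lambda C^i(\bx)$, which changes $b^{(2)}$ by $C^i\partial_ib^{(1)}$. The last term in (\ref{b2}) removes a dependence of this kind.

\subsection{From the covariant variables to the metric ones}
Enlarge the list (\ref{list}) to
\begin{equation}
\C^+=\C\cup\{S^I,\ \dot S^I,\ D^\alpha S^I\},
\end{equation}
and define four one-forms
\begin{equation}\label{coframe}
\theta^0=\dd\hat T=\dd\tau,\qquad \theta^i=\lambda^{-1}M^i_I\,\dd\hat S^I .
\end{equation}
They are power series in $\lambda$, and $\theta^i=\dd x^i+M^i_I\,\partial_\tau s^I\,\dd\tau$ at $\lambda=0$. Their matrix thus has determinant one at $\lambda=0$. The dual frame $e_0,e_i$ is therefore a power series whose coefficients are polynomials in those of (\ref{coframe}). Expanding $\hat u^\alpha$, and $\hat h^{\alpha\beta}$ in its second index, in this frame gives
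\begin{align}
\hat u^\alpha&=\Big(a^{-1}+\widehat{[\dot T]}\Big)e_0^\alpha+\lambda^{-1}M^i_I\,\widehat{\dot S^I}\,e_i^\alpha,\label{inv1}\\
\hat g^{\alpha\beta}&=-\hat u^\alpha\hat u^\beta+\widehat{D^\alpha T}\,e_0^\beta+\lambda^{-1}M^i_I\,\widehat{D^\alpha S^I}\,e_i^\beta .\label{inv2}
\end{align}
The remaining fields are
\begin{equation}\label{inv3}
\hat\mu=\bar\mu,\quad \hat P=\bar P+\widehat{[P]},\quad \hat b=\bar b+\widehat{[b]},\quad
\hat F_{\alpha\beta}=2\hat u_{[\alpha}\hat E_{\beta]}+\hat\epsilon_{\alpha\beta\gamma}\hat B^\gamma .
\end{equation}
So $\hat\F$ is recovered from the hatted members of $\C^+$. Any gauge invariant $\Ob$ satisfies $\Ob(\F)=\Ob(\hat\F)$, and is recovered with it.

Now let $\F$ and $\tilde\F$ be regular on $\Omega$, and suppose that their invariants $\hat Q^{(k)}$ agree for $Q\in\C^+$ and $k\le n$. Put both perturbations in the gauge (\ref{cond}). They have the same $s^I$, hence the same $M^i_I$. Formulas (\ref{coframe})--(\ref{inv3}) lose at most one power of $\lambda$, so
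\begin{equation}\label{diff}
\tilde\F=\F+\lambda^nw+O(\lambda^{n+1})
\end{equation}
for some $w$. In particular they are equivalent through order $n-1$, whatever the topology of $\Omega$.

By (\ref{diff}), $\tilde Q^{(n)}-Q^{(n)}$ is the linearization of $Q$ about the background, applied to $w$. It vanishes for every $Q\in\C$. If $\Omega$ is a convex region, Lemma \ref{lem1}(b) gives $w=\Lie_\xi\bar\F$, and $x\mapsto x+\lambda^n\xi$ removes the difference at order $n$. Conversely, by Proposition \ref{prop1}, perturbations that are equivalent through order $n$ have the same $\hat Q^{(k)}$ for $Q\in\C^+$ and $k\le n$. We have reached the main result.

\begin{theorem}\label{thm1}
Consider perturbations that are regular on an open set $\Omega$.
\begin{itemize}
\item[(a)] The invariant metric and matter perturbations $\hat\F^{(k)}$ and the invariant covariant variables $\hat Q^{(k)}$, $Q\in\C^+$, determine each other without any integration. The inverse map is (\ref{coframe})--(\ref{inv3}).
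\item[(b)] Every gauge invariant of the fields on $\Omega$, local or not, is determined by these $\hat Q^{(k)}$. Every local invariant, of any order, is a polynomial in them, their derivatives and $1/\G$.
\item[(c)] If $\Omega$ is a convex region, two perturbations are equivalent through order $n$ if and only if their $\hat Q^{(k)}$, $Q\in\C^+$, agree for $k\le n$. For arbitrary $\Omega$, agreement for $k\le n+1$ is sufficient.
\end{itemize}
\end{theorem}

No splitting into scalar, vector and tensor modes was made, and no boundary condition was imposed. The theorem therefore covers the zero modes, for instance the homogeneous modes on a torus. Since $\G$ is itself a local invariant, it also follows that polynomial local invariants suffice to distinguish inequivalent regular perturbations.

\subsection{Limits of a local equivalence}
The invariants above have a denominator, and they require regularity. We now ask whether a different local construction could avoid these features.

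Fix $p=(\tau_p,\mathbf 0)$. Let $z(\bx)$ collect the values on the slice $\tau=\tau_p$ of $g_{\alpha\beta},u^i,\mu,P,b,A_\alpha$, and of as many of their time derivatives as are needed. We use only three properties of these data.
\begin{itemize}
\item[(Z1)] The background value of $z$ is constant, and $z^{(k)}$ is a local quantity of order $k$. Any finite set of spatial derivatives of the $z^{(k)}$ at $\mathbf 0$ can be prescribed freely.
\item[(Z2)] Possibly after a gauge transformation, the derivatives of $\F$ at $p$ are fixed smooth functions of the spatial derivatives of $z$ at $\mathbf 0$.
\item[(Z3)] For constant $\by$ and $m\ge1$, the gauge transformation $\bx\mapsto\bx+\lambda^m\by$ replaces $z(\bx)$ by $z(\bx+\lambda^m\by)$.
\end{itemize}
Appendix \ref{appA} provides data with the same properties for solutions of the Einstein-Maxwell-fluid equations. The arguments below then apply also to quantities that are invariant only by virtue of those equations.

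Let $\Ob$ be a local invariant of order $n$. By (Z2), its value at $p$ is a polynomial of order $n$ in the derivatives of the $z^{(k)}$. Let $k$ be the highest order that occurs in this polynomial, and suppose $k\ge2$. The translation by $\lambda^{k-1}\by$ leaves $z^{(1)},\dots,z^{(k-1)}$ unchanged, and sends
\begin{equation}\label{shift}
z^{(k)}\to z^{(k)}+y^i\partial_iz^{(1)} .
\end{equation}
Let $L(z^{(1)};w)$ be the derivative of $\Ob$ with respect to $z^{(k)}$ in the direction $w$. We hold $z^{(2)},\dots,z^{(k)}$ at values for which $L$ is not identically zero. Invariance under (\ref{shift}) gives
\begin{equation}\label{syz}
L(z^{(1)};\partial_iz^{(1)})=0,\qquad i=1,2,3,
\end{equation}
and by (Z1) this is a polynomial identity. It therefore holds separately for the part $L_r$ of $L$ that has degree $r$ in $z^{(1)}$. Counting orders, $L_r=0$ unless $r\le n-k$.

Write $L_r(z;w)=\mathsf m(z,\dots,z;w)$, with $\mathsf m$ multilinear and symmetric in its first $r$ arguments. Insert into (\ref{syz}) the superposition
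\[
z^{(1)}=\sum_{j=0}^rt_jw_j,\qquad w_j=\varepsilon_j\,e^{\bq_j\cdot\bx},
\]
with constant amplitudes $\varepsilon_j$ and $\bq_j\in\mathbb R^3$. The coefficient of $t_0\cdots t_r$ is $r!$ times the left side of
\begin{equation}\label{waves}
\sum_{j=0}^r\bq_j\;\mathsf m(w_0,\dots,w_{j-1},w_{j+1},\dots,w_r;\,w_j)=0 .
\end{equation}
If $r\le2$, there are at most three vectors $\bq_j$. Whenever they are linearly independent, each coefficient in (\ref{waves}) vanishes. By continuity the coefficients vanish for all $\bq_j$. Any finite set of derivatives at $\mathbf 0$ can be reproduced by a sum of exponentials, so $\mathsf m=0$. Since $L\neq0$, some $L_r$ with $r\ge3$ is nonzero, and
\begin{equation}\label{bound}
n\ge k+3 .
\end{equation}
In physical terms, a translation can change the phases of three independent waves at will. A fourth wave is needed before a relative phase has any meaning.

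For $n\le4$, (\ref{bound}) shows that $\Ob$ is a polynomial in $\F^{(1)}$ and its derivatives alone. Evaluating it in the gauge of Lemma \ref{lem1}(a), we find that it is a polynomial in the $Q^{(1)}$, $Q\in\C$, and their derivatives. Conversely, all such polynomials are invariant by (\ref{gt}).

The bound is attained at $n=5$. Take $N=3$ in (\ref{rods}), and let $\mathcal J=\det(\partial_is^I)$ and
\begin{equation}\label{W}
W=\det\begin{pmatrix}
\check\Delta&\partial_1\Delta^{(1)}&\partial_2\Delta^{(1)}&\partial_3\Delta^{(1)}\\
\check S^1&\partial_1s^1&\partial_2s^1&\partial_3s^1\\
\check S^2&\partial_1s^2&\partial_2s^2&\partial_3s^2\\
\check S^3&\partial_1s^3&\partial_2s^3&\partial_3s^3
\end{pmatrix}.
\end{equation}
By (\ref{gt}) and $\mu^{(1)}\to\mu^{(1)}+\bar\mu'\zeta^0_{(1)}$, we have $\check S\to\check S+\zeta^i_{(1)}\partial_iS^{(1)}$. A gauge transformation thus adds to the first column a combination of the other three. So $W$ is a local invariant of order five, for all perturbations, regular or not. The cofactor of $\check\Delta$ is $\mathcal J$, so $W$ depends on $b^{(2)}$. Appendix \ref{appB} checks that a dependence on second order remains for solutions. Where $\mathcal J\neq0$, comparison with (\ref{b2}) gives $\hat b^{(2)}=W/\mathcal J$.

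Consider next an invariant of the form $\Ob=f^{(n)}$, where $f$ is a smooth function of the point, the exact fields and finitely many of their derivatives. This is the type of invariant supplied by the Stewart-Walker lemma and its higher order version \cite{bmms}, but here $f$ need not be a tensor. Using (Z2), expand $f$ in $z-\bar z$, and let $f_m$ be the first nonzero term of degree $m\ge1$. If there is none, or if $m\ge n$, then $\Ob$ involves only $z^{(1)}$ and Lemma \ref{lem1}(a) applies. If $m<n$, the highest order in $\Ob$ is $k=n-m+1\ge2$, and $L$ is the differential of $f_m$. The form $\mathsf m$ is then symmetric in all its $m$ arguments, and (\ref{waves}) becomes
\[
(\bq_0+\dots+\bq_{m-1})\,\mathsf m(w_0,\dots,w_{m-2};w_{m-1})=0 .
\]
This forces $f_m=0$, a contradiction.

Finally, let $\Ob$ be any continuous gauge invariant function of finitely many derivatives of $\F^{(1)}$ and $\F^{(2)}$ at $p$, and suppose that $\partial_3z^{(1)}=0$. For arbitrary $w(\bx)$ and $t\neq0$, translate the data $(z^{(1)}+tw,z^{(2)})$ by $\lambda/t$ along $x^3$. By (\ref{shift}),
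\[
\Ob(z^{(1)}+tw,\,z^{(2)}+\partial_3w)=\Ob(z^{(1)}+tw,\,z^{(2)}).
\]
Let $t\to0$. The derivatives of $\partial_3w$ at $\mathbf 0$ are arbitrary, so $\Ob(z^{(1)},z^{(2)})$ does not depend on $z^{(2)}$. We collect these results.

\begin{theorem}\label{thm2}
The following statements hold for unrestricted perturbations. They also hold for solutions of (\ref{model}), if invariance is required only on solutions and quantities that agree on solutions are identified.
\begin{itemize}
\item[(a)] A local invariant of order $n$ involves only perturbations of order at most $\max(1,n-3)$. For $n\le4$, the local invariants are exactly the homogeneous polynomials of degree $n$ in the $Q^{(1)}$, $Q\in\C$, and their derivatives.
\item[(b)] At order five, the local invariant (\ref{W}) is not such a polynomial.
\item[(c)] At every order, a local invariant that is a Taylor coefficient $f^{(n)}$ of a local function of the exact fields is such a polynomial.
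\item[(d)] If the first order fields and potential do not depend on $x^3$, then no continuous gauge invariant function of finitely many derivatives of $\F^{(1)},\F^{(2)}$ at a point distinguishes between the possible $\F^{(2)}$.
\end{itemize}
\end{theorem}

By (a), the cubic denominator in $\hat b^{(2)}=W/\mathcal J$ has the least possible degree. A denominator of degree at most two in the first order variables would make the numerator a local invariant of order at most four.

By (d), some genericity assumption is needed in Theorem \ref{thm1}(c), because inequivalent choices of $\F^{(2)}$ always exist. Indeed, a transformation that preserves $\F^{(1)}$ has $\zeta_{(1)}$ Killing, so by (\ref{gt}) it moves the $Q^{(2)}$ within a finite dimensional space. Adding linear solutions to $\F^{(2)}$, such as those of Appendix \ref{appB}, moves them in an infinite dimensional one.

\section{Discussion}\label{s6}
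We have shown that the covariant and the metric descriptions of a generically perturbed magnetic FLRW universe carry the same information at every order. Equation (\ref{dict}) extends the relations of \cite{hc} to all orders, to rotating flows and to nonzero electric fields. Equations (\ref{inv1})--(\ref{inv3}) supply the converse, and Theorem \ref{thm1}(c) shows that the resulting invariants are complete.

The zero modes cause no difficulty for a simple reason. A Killing vector $\zeta_{(1)}$ leaves $\F^{(1)}$ unchanged, so no functional of $\F^{(1)}$ can detect it, although it acts at second order. The recursion (\ref{rec}) reads the spatial generator of order $k$ from the perturbation of order $k+1$, where it is visible.

There is no conflict with the absence of local observables in the exact theory \cite{fhk,dg}. Each coefficient $\hat Q^{(k)}$ is local, but the whole series describes the field at a displaced point. Theorem \ref{thm2}(c) shows that invariants such as $W$ are not Taylor coefficients of any local function of the exact fields, which is why the Stewart-Walker criterion does not reveal them.

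The results concern formal series about a flat background with $\bar\mu'\neq0$, and we make no claim about convergence. The invariants can be large where $\G$ is small, so the usual nonlocal variables may remain more convenient for computing spectra. We have not listed generators for all polynomial invariants of order five and higher, and we have shown the bound (\ref{bound}) to be attained only for $k=2$.

\appendix
\section{Free data for the field equations}\label{appA}
We take a barotropic fluid with constant conductivity $\varsigma$, carrying a frozen-in tangled field:
\begin{equation}\label{model}
\begin{gathered}
G_{\alpha\beta}=\kappa\big[(\rho+\Pi)u_\alpha u_\beta+\Pi g_{\alpha\beta}+T^{(EM)}_{\alpha\beta}\big],\\
\nabla^\beta F_{\alpha\beta}=\varrho u_\alpha+\varsigma E_\alpha,\qquad \dot b=-\tfrac43\Theta b,\qquad P=P(\mu).
\end{gathered}
\end{equation}
Here $\rho=\mu+b/2$, $\Pi=P+b/6$, $T^{(EM)}$ is the Maxwell stress tensor of $F$, and $\varrho$ is the charge density. The background is a solution with $\bar\rho+\bar\Pi\neq0$.

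On the slice $\tau=\tau_p$, let
\[
z=(\gamma_{ij},K_{ij},A_i,\mathcal E_i,b)
\]
consist of the induced metric, the second fundamental form, the potential, the electric field seen by normal observers, and $b$. These data are local, are constant in the background, and satisfy (Z3). Gaussian normal coordinates and the temporal gauge give $g_{00}=-a^2$, $g_{0i}=0$ and $A_0=0$. The transformations needed reduce to the identity on the slice, so they do not change $z$.

Gauss's law determines $\varrho$ algebraically at all times. The Hamiltonian and momentum constraints prescribe the energy and momentum densities seen by normal observers. At the background, the Jacobian of these densities with respect to $(\mu,u_i)$ is diagonal, with entries $1$ and $\bar\rho+\bar\Pi$. The constraints therefore determine $\mu$ and $u_i$ on the slice as smooth functions of $z$ and its derivatives. They place no restriction on $z$.

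The definitions of $K_{ij}$ and $\mathcal E_i$, the spatial Einstein equations and Amp\`ere's law give $\gamma'_{ij}$, $A'_i$, $K'_{ij}$ and $\mathcal E'_i$. Energy-momentum conservation and the equation for $b$ are linear in $(\mu',u_i',b')$, with a matrix that is diagonal and invertible at the background. So $U=(\gamma,K,A,\mathcal E,b,\mu,u_i)$ obeys a system
\begin{equation}\label{evol}
U'=\mathcal N(\tau,U,\partial_iU,\partial_i\partial_jU),
\end{equation}
in which $A_i$ enters the right side only through $F_{ij}$. Repeated differentiation of (\ref{evol}) gives (Z2).

It remains to prove the freedom asserted in (Z1). Any finite set of derivatives can be matched by polynomials in $\bx$, or by trigonometric polynomials on a torus. Take the $z^{(k)}$ of this form. At order $k$, (\ref{evol}) is linear in $U^{(k)}$, with coefficients independent of $\bx$ and a source that is polynomial in the lower orders and their derivatives. It reduces to a finite linear system of ordinary differential equations, which has a solution for all $\tau$. By the Bianchi identity, the constraint violations obey a homogeneous linear evolution system. Order by order this also reduces to ordinary differential equations, with zero initial values. The constraints therefore hold at all times, and we obtain a solution of (\ref{model}) to all orders with the prescribed data.

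\section{Regular perturbations are generic}\label{appB}
Write $\partial^2=\partial_i\partial_i$. The scalars (\ref{rods}) have first order parts
\begin{equation}
s^I=(\ell/a)^{2I}(\partial^2)^{I-1}\Big(\partial^2\mu^{(1)}+\frac{\bar\mu'}{a}\,\partial_iu^{(1)}_i\Big).
\end{equation}
On the slice through a point $p$, take $\gamma_{ij}=a^2(1-2\lambda\phi)\delta_{ij}$, and let $K^i{}_j$, $A_i$, $\mathcal E_i$ and $b$ keep their background values. The constraints give $u_i^{(1)}=0$ and $\kappa\mu^{(1)}=2\partial^2\phi/a^2$. Hence $\partial_is^I(p)$ is a nonzero multiple of $\partial_i(\partial^2)^{I+1}\phi(p)$. These $3N$ functionals of $\phi$ are linearly independent, because their symbols $q_i|\bq|^{2I+2}$ are. So every $3\times N$ matrix occurs as $\partial_is^I(p)$ for some linear solution.

In particular, for $N=3$ there are solutions with $\mathcal J(p)\neq0$. For one of them, add the constant $1$ to the datum $b^{(2)}$. This adds a homogeneous and isotropic linear solution to $\F^{(2)}$, which leaves the $\check S^I$ unchanged. On the slice it changes $\mu^{(2)}$ by $-1/2$, and hence $\check\Delta$ by $1+\bar b'/(2\bar\mu')=\bar\rho'/\bar\mu'$. This is nonzero, since $\bar\rho'=-3(a'/a)(\bar\rho+\bar\Pi)$ and $\bar\mu'\neq0$ implies $a'\neq0$. Thus $W(p)$ changes while $\F^{(1)}$ does not, which completes Theorem \ref{thm2}(b) for solutions.

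Now let $N\ge7$, let $\mathcal K$ be a compact subset of space-time, and let $\F^{(1)}$ be any linear solution. Near each point, $3N$ linear solutions give matrices $\partial_is^I$ that span $\mathbb R^{3N}$. By compactness, there is a finite dimensional space $V$ of linear solutions that spans at every point of a neighbourhood $\Omega$ of $\mathcal K$. The map
\[
\Omega\times V\to\mathbb R^{3N},\qquad (p,v)\mapsto\partial_is^I\big[\F^{(1)}+v\big](p),
\]
is then a submersion. The matrices of rank $r\le2$ form submanifolds of codimension $(3-r)(N-r)\ge5$. Their preimages have dimension at most $4+\dim V-5<\dim V$, so they project to a set of measure zero in $V$. Therefore $\F^{(1)}+v$ is regular on $\Omega$ for almost every $v\in V$, including arbitrarily small $v$.

The condition $\G\neq0$ on $\mathcal K$ is also open, since it involves finitely many derivatives on a compact set. The linear solutions that satisfy it are thus open and dense in the smooth topology. The same argument applies to unrestricted perturbations.

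\end{document}
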